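\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\dif}{\,\mathrm d}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\car}{\mathbf 1}
\newcommand{\LL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title{Talagrand's convolution problem on the Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine by how much the Ornstein--Uhlenbeck semigroup of a Poisson
  process improves Markov's inequality. For $n$ independent and identical
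  $M/M/\infty$ queues at a fixed time, the optimal gain at level $\gamma$ is of
  order $\min\{1,\sqrt{\log\log(n\gamma)/\log\gamma}\}$. This settles the case
  $n>1$, left open by Gozlan, Li, Madiman, Roberto and Samson. For an arbitrary
  intensity measure, the gain tends to zero if and only if the measure is
  purely atomic and its masses satisfy $\sum_i e^{-c\theta_i}<\infty$ for some
  $c>0$. In that case we find its order jointly in time and level. The upper
  bounds come from a dimension-free inequality, valid on every Poisson space,
  for densities which grow by a bounded factor when a point is added. It is
  proved by an adapted perturbation of the stochastic intensity. It also
  applies to locally stable Gibbs processes and to moving particles, and it
  contains Talagrand's inequality on the Boolean cube.
\end{abstract}

\medskip
\noindent{2020 Mathematics Subject Classification: 60G55, 60E15, 60J27, 47D07}
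\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(P_t)$ be a Markov semigroup with a reversible probability measure $\pi$,
and let $f$ be a probability density. Markov's inequality gives
$\gamma\,\pi(P_tf>\gamma)\le 1$. For the Gaussian Ornstein--Uhlenbeck semigroup
on $\R^n$, more is true:
\begin{equation}\label{eq:gauss}
  \gamma\,\pi(P_tf>\gamma)\le \frac{C_t}{\sqrt{\log\gamma}},\qquad \gamma>1,
\end{equation}
where $C_t$ depends neither on $f$ nor on $n$. A dimension-dependent estimate
was found in \cite{BBBOW}. Eldan and Lee \cite{EL} proved \eqref{eq:gauss} up to
an iterated logarithm, which Lehec \cite{Lehec} removed. The inequality had been
conjectured by Talagrand \cite{Talagrand} for the heat semigroup of
$\{-1,1\}^n$. After the work of Chen \cite{Chen} and of Xiang and Zhang
\cite{XZ}, that conjecture was proved by Lu, Guo and Fang \cite{LGF}.
Shaposhnikov \cite{Shap} gave a short proof, and Marsh \cite{Marsh} treated
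tensor powers of finite-state semigroups.

Now let $\pi$ be the law of a Poisson process of intensity $m$. Its
Ornstein--Uhlenbeck semigroup erases each point with probability $\tau=1-e^{-t}$
and adds an independent Poisson process of intensity $\tau m$. When $m$ consists
of $n$ atoms of mass $\theta$, this is the semigroup of $n$ independent
$M/M/\infty$ queues. The best non-increasing function that can stand on the
right of \eqref{eq:gauss} is
\begin{equation}\label{eq:Psi}
  \Psi_m(t,\gamma)=\sup\Bigl\{\gamma'\,\pi(P_tf>\gamma')\ :\ \gamma'\ge\gamma,\ f\ge0,\ \int f\dif\pi=1\Bigr\}.
\end{equation}
Gozlan, Li, Madiman, Roberto and Samson \cite{GLMRS} obtained the rate
$\sqrt{\log\log\gamma/\log\gamma}$ for one queue, from a pointwise bound on the
transition kernel. They also showed that the deviation inequality for
log-semi-convex functions, on which \cite{EL,Lehec} rest, fails for the Poisson
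law. The case $n>1$ is listed as unknown in the table of their introduction.

The difficulty is that a single point may carry an unbounded amount of
information. On the cube, changing one coordinate multiplies $P_tf$ by a bounded
factor. On the Poisson space there is no such bound, and $P_t$ is not even
hypercontractive \cite{Surgailis}. We first measure the effect of this factor.
On any Poisson space, if adding a point multiplies $P_tf$ by at most $M$, then
\begin{equation}\label{eq:introM}
  \gamma\,\pi(P_tf>\gamma)\le 4\sqrt{\frac{1+\log M}{\tau\log\gamma}},
\end{equation}
see Theorem~\ref{thm:main}. The dependence on $M$ is optimal. The case $M=1$
covers all non-increasing functionals, and so gives an $L^1$ counterpart of the
restricted hypercontractivity of Nourdin, Peccati and Yang \cite{NPY}.

A truncation of the initial configuration then removes every hypothesis on $f$.
For $n$ queues, we prove in Theorem~\ref{thm:queues} that
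\begin{equation}\label{eq:intron}
  \Psi_m(t,\gamma)\asymp\min\Bigl\{1,\ \sqrt{\frac{\log\log(n\gamma)}{\log\gamma}}\Bigr\},
  \qquad n\ge1,\ \gamma\ge e^e,
\end{equation}
with constants that depend only on $t$ and $\theta$. The one-dimensional rate
therefore persists as long as $\log n$ is at most a power of $\log\gamma$. As
$\gamma\to\infty$, the gain tends to zero exactly when
$\log\log n=o(\log\gamma)$. Theorem~\ref{thm:criterion} treats an arbitrary
intensity. If $m$ is purely atomic with masses $\theta_i$, and if
\begin{equation}\label{eq:criterion}
  \sum_i e^{-c\theta_i}<\infty\quad\text{for some }c>0,
\end{equation}
then $\Psi_m(t,\gamma)\asymp\min\{1,\sqrt{\log\log\gamma/(\tau\log\gamma)}\}$,
uniformly in $t$ and $\gamma$. In every other case, $\Psi_m$ is bounded below by
a universal constant.

Two ideas in the proof of \eqref{eq:introM} come from earlier work. Perturbing a
process along its own stopped F\"ollmer drift is the method of \cite{EL,Lehec}.
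For the corresponding use of the stochastic intensity in Poisson inequalities,
see \cite{BDM,KL}. Exploiting the sign of the transitions that cross the level
$\gamma$, weighted by a stopped predictable field, is the mechanism of
Shaposhnikov's proof on the cube \cite{Shap}. What we add for \eqref{eq:introM}
is an integration by parts formula for thinned point processes, together with a
field and a stopping rule for which the loss is only $\sqrt{1+\log M}$. A power
of $M$ would not give \eqref{eq:intron}.

Section~\ref{sec:prelim} introduces the stochastic intensity and proves the
integration by parts formula. Inequality \eqref{eq:introM} is established in
Section~\ref{sec:main}. Section~\ref{sec:trunc} contains the truncation
argument, which allows the particles to move. The extremal densities are
constructed in Section~\ref{sec:lower}, and Section~\ref{sec:rates} combines the
upper and lower bounds.

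\section{Thinning and changes of intensity}\label{sec:prelim}

\subsection{Preliminaries}

Let $m$ be a non-zero $\sigma$-finite measure on a standard Borel space $E$, and
fix sets $E_j\uparrow E$ of finite measure. A configuration is a sum of Dirac
masses which is finite on each $E_j$. Multiple points are allowed. A point
process is a random configuration, and $\pi$ is the law of the Poisson process
of intensity $m$. When $m$ is finite we take $E_j=E$. Throughout,
\begin{equation*}
  t>0,\qquad \rho=e^{-t},\qquad \tau=1-\rho .
\end{equation*}

\begin{definition}
  The noisy version of a point process $X$ is obtained by keeping its points
  independently with probability $\rho$ and adding an independent Poisson
  process of intensity $\tau m$. We write $P_tf(\eta)=\E[f(Y)]$, where $Y$ is
  the noisy version of the configuration~$\eta$.
\end{definition}

If $X$ has law $\pi$ and $Y$ is its noisy version, the erased, kept and added
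points form independent Poisson processes of intensities $\tau m$, $\rho m$ and
$\tau m$. The pair $(X,Y)$ is thus exchangeable. It follows that if $X$ has law
$f\pi$, its noisy version has law $(P_tf)\pi$.

We use the Mecke formula \cite[Theorem 4.1]{LP}: for a Poisson process $\Pi$ of
intensity $\nu$ and a measurable $F\ge0$,
\begin{equation*}
  \E\int F(v,\Pi)\,\Pi(\mathrm dv)=\E\int F(v,\Pi+\delta_v)\,\nu(\mathrm dv).
\end{equation*}

\begin{definition}
  Let $M\ge1$. A probability density $g$ is $M$-stable if
  $g(\eta+\delta_x)\le M g(\eta)$ for $\pi\otimes m$-almost every $(\eta,x)$.
\end{definition}

\begin{remark}\label{rem:finite}
  Suppose that the noisy version $Y$ of $X$ has law $g\pi$. The restriction of
  $Y$ to $E_j$ is the noisy version of the restriction of $X$. Its density $g_j$
  is obtained by integrating $g$ over an independent Poisson configuration
  outside $E_j$. In particular, $g_j$ is $M$-stable if $g$ is. By martingale
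  convergence and Fatou's lemma,
  $\pi(g>\gamma)\le\liminf_j\pi(g_j>\gamma)$. This reduces our upper bounds to
  the case of a finite intensity.
\end{remark}

\subsection{Time marks and stochastic intensity}

In the rest of this section, $m$ is finite and the noisy version of $X$ has law
$g\pi$. Give every point an independent mark, uniform on $[0,1]$, which we
regard as a time. Set $V=[0,1]\times E$ and $\mu=\mathrm ds\otimes m$. Keeping
the same letters for the marked processes, we have
\begin{equation}\label{eq:Y}
  Y=\sum_{v\in X}\varepsilon_v\delta_v+\Pi .
\end{equation}
Given $X$, the $\varepsilon_v$ are independent Bernoulli variables of mean
$\rho$, and $\Pi$ is an independent Poisson process of intensity $\tau\mu$.

Let $N$ be the canonical finite configuration on $V$, let $\P$ be the Poisson
law of intensity $\mu$, and let $\Q$ be the law of $Y$. Under both laws, the
marks are independent and uniform given the positions. Hence
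$\mathrm d\Q/\mathrm d\P$ is $g$ evaluated at the positions, and we still denote
it by $g$.

Predictability refers to the uncompleted natural filtration of $N$. A
predictable field $h(v,\omega)$, with $v=(s,x)$, depends only on the points of
$\omega$ with marks strictly less than $s$. In particular,
\begin{equation}\label{eq:pred}
  h(v,\omega+\delta_v)=h(v,\omega).
\end{equation}
We recall the Girsanov theorem for point processes \cite{Jacod}.

\begin{theorem}\label{thm:jacod}
  If $\Q=g\P$, there is a predictable field $\lambda\ge0$ such that $\lambda\mu$
  is the $\Q$-compensator of $N$, and
  \begin{equation}\label{eq:girsanov}
    \log g=\int_V\log\lambda\dif N-\int_V(\lambda-1)\dif\mu,\qquad \Q\text{-a.s.}
  \end{equation}
\end{theorem}

\begin{lemma}\label{lem:intensity}
  If $g$ is $M$-stable, we can choose $\lambda$ with values in $[\tau,M]$. In
  particular, $\E_\Q[N(V)]<\infty$.
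\end{lemma}

\begin{proof}
  Let $h\ge0$ be predictable. The Mecke formula and \eqref{eq:pred} give
  \begin{equation*}
    \E_\Q\int h\lambda\dif\mu=\E_\Q\int h\dif N
    =\E_\P\int h(v,N)\,g(N+\delta_v)\,\mu(\mathrm dv)\le M\,\E_\Q\int h\dif\mu .
  \end{equation*}
  Since $Y\ge\Pi$, the Mecke formula for $\Pi$ also gives
  $\E_\Q\int h\dif N\ge\tau\,\E_\Q\int h\dif\mu$. Taking $h=\car_{\{\lambda>M\}}$
  and $h=\car_{\{\lambda<\tau\}}$, we see that $\tau\le\lambda\le M$ outside a
  predictable $\Q\otimes\mu$-null set. Under $\Q$, that set almost surely
  contains no point of $N$, so we may redefine $\lambda=1$ on it.
\end{proof}

For such a $\lambda$ and a bounded predictable $h$, the integral
$\int h\,(\mathrm dN-\lambda\dif\mu)$ is centered under $\Q$, with variance
$\E_\Q\int h^2\lambda\dif\mu$.

\subsection{Integration by parts}

\begin{definition}
  Let $\xi$ be a predictable field with values in $[-1,1]$, with positive and
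  negative parts $\xi_+$ and $\xi_-$. For a bounded measurable $\varphi$, set
  \begin{multline*}
    \LL_\xi\varphi(\omega)=\int\xi_+(v,\omega)\bigl(\varphi(\omega-\delta_v)-\varphi(\omega)\bigr)\,\omega(\mathrm dv)\\
    +\int\xi_-(v,\omega)\bigl(\varphi(\omega+\delta_v)-\varphi(\omega)\bigr)\,\mu(\mathrm dv).
  \end{multline*}
\end{definition}

The operator $\LL_\xi$ erases points at rate $\xi_+$ and creates points at rate
$\xi_-$. The next lemma bounds its effect on $\Q$ by a quadratic norm of $\xi$,
whatever the law of $X$.

\begin{lemma}\label{lem:ibp}
  Assume that $\E_\Q[N(V)]<\infty$, and let $0\le\varphi\le1$. Then
  \begin{align}
    \E_\P[\LL_\xi\varphi]&=-\E_\P\Bigl[\varphi\int\xi\,(\mathrm dN-\mathrm d\mu)\Bigr],\label{eq:ibpP}\\
    \bigl|\E_\Q[\LL_\xi\varphi]\bigr|^2&\le\frac1{2\tau}\,\E_\Q\Bigl[\int\xi_+^2\dif N+\int\xi_-^2\dif\mu\Bigr].\label{eq:ibpQ}
  \end{align}
\end{lemma}

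\begin{proof}
  We use \eqref{eq:Y} and evaluate all fields at $Y$. Every term below is
  integrable, because $|\xi|\le1$ and $\rho\,\E[X(V)]\le\E[Y(V)]<\infty$.

  Condition first on $(X,\Pi)$ and fix $v\in X$. Let $\varphi_0$ and $\varphi_1$
  be the values of $\varphi(Y)$ when $\varepsilon_v$ is set to $0$ and to $1$.
  By \eqref{eq:pred}, $\xi_+(v)$ does not depend on $\varepsilon_v$. Therefore
  the two variables
  \begin{equation*}
    \varepsilon_v\,\xi_+(v)\bigl(\varphi(Y-\delta_v)-\varphi(Y)\bigr)
    \qquad\text{and}\qquad
    \varphi(Y)\,\xi_+(v)\,\frac{\rho-\varepsilon_v}{\tau}
  \end{equation*}
  have the same average over $\varepsilon_v$, namely
  $\rho\,\xi_+(v)(\varphi_0-\varphi_1)$.

  Condition next on $(X,\varepsilon)$. The Mecke formula for $\Pi$ and
  \eqref{eq:pred} yield
  \begin{align*}
    \E\int\xi_+(v)\,\varphi(Y-\delta_v)\,\Pi(\mathrm dv)&=\tau\,\E\Bigl[\varphi(Y)\int\xi_+\dif\mu\Bigr],\\
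    \E\int\xi_-(v)\,\varphi(Y+\delta_v)\,\mu(\mathrm dv)&=\frac1\tau\,\E\Bigl[\varphi(Y)\int\xi_-\dif\Pi\Bigr].
  \end{align*}
  Adding the contributions, we get
  $\E_\Q[\LL_\xi\varphi]=\E[\varphi(Y)(D_1+D_2)]$, where
  \begin{equation*}
    D_1=\sum_{v\in X}\xi_+(v)\,\frac{\rho-\varepsilon_v}{\tau},\qquad
    D_2=\int\Bigl(\frac{\xi_-}{\tau}-\xi_+\Bigr)(\mathrm d\Pi-\tau\dif\mu).
  \end{equation*}
  The same computation with $X=0$ and $\tau=1$ proves \eqref{eq:ibpP}.

  Given $(X,\Pi)$, order the points of $X$ by their marks. Then $\xi_+(v)$
  depends only on the variables $\varepsilon_w$ with $w$ before $v$, so $D_1$ is
  a sum of martingale differences. It is centered, and
  \begin{equation*}
    \E[D_1^2]=\frac\rho\tau\,\E\sum_{v\in X}\xi_+(v)^2=\frac1\tau\,\E\sum_{v\in X}\varepsilon_v\,\xi_+(v)^2 .
  \end{equation*}
  Given $(X,\varepsilon)$, the integrand of $D_2$ is bounded and predictable for
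  $\Pi$. Hence $D_2$ is centered and, since $\xi_+\xi_-=0$,
  \begin{equation*}
    \E[D_2^2]=\E\int\Bigl(\frac{\xi_-^2}{\tau}+\tau\xi_+^2\Bigr)\mathrm d\mu
    =\frac1\tau\,\E\int\xi_-^2\dif\mu+\E\int\xi_+^2\dif\Pi .
  \end{equation*}
  As $D_1+D_2$ is centered, we may replace $\varphi$ by $\varphi-1/2$. The
  Cauchy--Schwarz inequality then bounds the left side of \eqref{eq:ibpQ} by
  $\frac14\E[(D_1+D_2)^2]\le\frac12\E[D_1^2+D_2^2]$. Since $\tau\le1$, this
  gives \eqref{eq:ibpQ}.
\end{proof}

\section{Regularization of stable densities}\label{sec:main}

We apply Lemma~\ref{lem:ibp} to a level set of $g$. The sign argument in the
next proof is the Poisson form of the one used on the cube in \cite{Shap}.

\begin{lemma}\label{lem:crossing}
  In the setting of Lemma~\ref{lem:ibp}, let $\gamma>0$ and $A=\{g>\gamma\}$.
  Then
  \begin{equation*}
    \gamma\,\E_\P\Bigl[\car_A\int\xi\,(\mathrm dN-\mathrm d\mu)\Bigr]
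    \le\Bigl(\frac1{2\tau}\,\E_\Q\Bigl[\int\xi_+^2\dif N+\int\xi_-^2\dif\mu\Bigr]\Bigr)^{1/2}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Fix an everywhere finite version of $g$. The function $\LL_\xi\car_A$ is
  non-positive on $A$ and non-negative outside $A$. Hence
  $(g-\gamma)\LL_\xi\car_A\le0$ everywhere. Integration against $\P$ gives
  $-\gamma\,\E_\P[\LL_\xi\car_A]\le-\E_\Q[\LL_\xi\car_A]$, and
  Lemma~\ref{lem:ibp} applies to the two sides.
\end{proof}

The size of a change of intensity will be measured by
\begin{equation*}
  \mathfrak h(x)=\frac{(x-1)^2}{x\vee1},\qquad x>0 .
\end{equation*}

\begin{lemma}\label{lem:h}
  Let $M\ge1$ and $\ell=1+\log M$. For $0<x\le M$,
  \begin{equation*}
    x\log x-x+1\le\ell\,\mathfrak h(x)\qquad\text{and}\qquad x\log^2x\le\ell^2\,\mathfrak h(x).
  \end{equation*}
\end{lemma}

\begin{proof}
  For $x\le1$, use $\log x\le x-1$ for the first inequality and
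  $\sqrt x\,|\log x|\le1-x$ for the second. For $x>1$, we have
  \begin{equation*}
    \frac{x\log x}{x-1}=\log x+\frac{\log x}{x-1}\le\ell ,
  \end{equation*}
  that is, $\log x\le\ell(x-1)/x$. This gives the second inequality. It also
  gives the first, because $x\log x-x+1\le(x-1)\log x$.
\end{proof}

Here is the idea of the main estimate. The intensity of $N$ is $\lambda$ under
$\Q$ and $1$ under $\P$. To pass from the former to the latter, one erases
points with probability $1-1/\lambda$ where $\lambda>1$ and creates points at
rate $1-\lambda$ where $\lambda<1$. We take this perturbation as our field $\xi$
and stop it when its cost $\int\mathfrak h(\lambda)\dif\mu$ reaches a budget
$B$. If the budget is exhausted, the integral in Lemma~\ref{lem:crossing} is
close to $B$, while the right side of that lemma is of order $\sqrt{B/\tau}$. If
it is not, Lemma~\ref{lem:h} makes it unlikely that $\log g$ exceeds $2\ell B$.

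\begin{theorem}\label{thm:main}
  Let $m$ be $\sigma$-finite and let $X$ be a point process whose noisy version
  has law $g\pi$. If $g$ is $M$-stable, then for every $\gamma>1$,
  \begin{equation}\label{eq:main}
    \gamma\,\pi(g>\gamma)\le4\sqrt{\frac{1+\log M}{\tau\log\gamma}} .
  \end{equation}
\end{theorem}

\begin{proof}
  By Remark~\ref{rem:finite}, we may assume that $m$ is finite. Set
  \begin{equation*}
    \ell=1+\log M,\qquad B=\frac{\log\gamma}{2\ell},\qquad A=\{g>\gamma\}.
  \end{equation*}
  If $B<1$, the right side of \eqref{eq:main} exceeds $1$ and Markov's
  inequality suffices. So assume $B\ge1$.

  Take $\lambda$ as in Lemma~\ref{lem:intensity}. The process
  $H_s=\int_{[0,s]\times E}\mathfrak h(\lambda)\dif\mu$ is adapted and
  absolutely continuous. The field
  \begin{equation*}
    \xi(s,x)=\car_{\{H_s<B\}}\,\frac{\lambda(s,x)-1}{\lambda(s,x)\vee1}
  \end{equation*}
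  is therefore predictable, with values in $[-1,1]$. It satisfies
  \begin{equation}\label{eq:xi}
    \xi^2\lambda\le\xi_+^2\lambda+\xi_-^2=\xi(\lambda-1)=\car_{\{H_s<B\}}\,\mathfrak h(\lambda),
  \end{equation}
  and the $\mu$-integral of the last term is $H_1\wedge B$. Let
  $W=\int\xi\,(\mathrm dN-\lambda\dif\mu)$. By \eqref{eq:xi}, we have on every
  configuration
  \begin{equation*}
    \int\xi\,(\mathrm dN-\mathrm d\mu)=W+H_1\wedge B ,
  \end{equation*}
  and moreover
  \begin{equation*}
    \E_\Q[W^2]\le B,\qquad \E_\Q\Bigl[\int\xi_+^2\dif N+\int\xi_-^2\dif\mu\Bigr]\le B .
  \end{equation*}
  Since $\gamma\car_A\le g$, Lemma~\ref{lem:crossing} gives
  \begin{equation}\label{eq:big}
    \gamma B\,\P(A,\,H_1\ge B)\le\gamma\,\E_\P[\car_A(H_1\wedge B)]
    \le\sqrt{\frac B{2\tau}}+\E_\Q|W|\le\sqrt{\frac B{2\tau}}+\sqrt B .
  \end{equation}

  For the event $\{H_1<B\}$, introduce
  \begin{equation*}
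    W'=\int\car_{\{H_s<B\}}\log\lambda\ (\mathrm dN-\lambda\dif\mu).
  \end{equation*}
  Lemma~\ref{lem:h} shows that $\E_\Q[W'^2]\le\ell^2B$. By \eqref{eq:girsanov}
  and the same lemma, $\Q$-almost surely on $\{H_1<B\}$,
  \begin{equation*}
    \log g=W'+\int(\lambda\log\lambda-\lambda+1)\dif\mu\le W'+\ell B .
  \end{equation*}
  On $A$ we have $\log g>2\ell B$. Chebyshev's inequality thus yields
  \begin{equation}\label{eq:small}
    \gamma\,\P(A,\,H_1<B)\le\Q(A,\,H_1<B)\le\Q(W'>\ell B)\le\frac1B .
  \end{equation}
  Combining \eqref{eq:big} and \eqref{eq:small}, with $B\ge1$ and $\tau\le1$, we
  obtain
  \begin{equation*}
    \gamma\,\P(A)\le\frac{2+2^{-1/2}}{\sqrt{\tau B}}
    =(1+2\sqrt2)\sqrt{\frac{\ell}{\tau\log\gamma}} ,
  \end{equation*}
  and $1+2\sqrt2<4$.
\end{proof}

\begin{corollary}
  If $f$ is an $M$-stable density, then \eqref{eq:main} holds for $g=P_tf$. In
  particular, every non-increasing density $f$ satisfies
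  $\gamma\,\pi(P_tf>\gamma)\le4/\sqrt{\tau\log\gamma}$.
\end{corollary}

\begin{proof}
  An additional point is either erased or kept. Hence, almost everywhere,
  \begin{equation*}
    P_tf(\eta+\delta_x)=\tau P_tf(\eta)+\rho\,P_t[f(\cdot+\delta_x)](\eta)\le M\,P_tf(\eta),
  \end{equation*}
  and Theorem~\ref{thm:main} applies.
\end{proof}

For instance, a Gibbs process in a bounded region, with a non-negative pair
potential and activity at most $M$ relative to $m$, has an $M$-stable density.
The bound depends neither on the region nor on the potential.

\begin{remark}
  Theorem~\ref{thm:main} contains the Boolean inequality of \cite{LGF,Shap}.
  Take $n$ atoms of mass $\log2$, with occupation numbers $\eta_i$. Under $\pi$,
  the signs $\chi_i=2\cdot\car_{\{\eta_i=0\}}-1$ are independent and uniform.
  For $0<r<1$ and a density $F$ on the cube, the noise operator gives
  \begin{equation*}
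    g(\eta)=2^{-n}\sum_{x\in\{-1,1\}^n}F(x)\prod_i(1+rx_i\chi_i),
  \end{equation*}
  which is $\frac{1+r}{1-r}$-stable. Put $\sigma=\tau/\rho$ and
  $\phi(y)=2^{1+\sigma}(-\sigma)^y-1$. For one queue, $P_t$ maps $w^y$ to
  $(\tau+\rho w)^y\,2^{\tau(w-1)}$, so that $P_t\phi(\eta_i)=\chi_i$. For a small
  $t$ depending only on $r$, we have $r\sup|\phi|\le1$. Replacing $\chi_i$ by
  $\phi(\eta_i)$ in $g$ then gives a non-negative $f$ with $P_tf=g$.
\end{remark}

\section{Arbitrary initial laws and moving particles}\label{sec:trunc}

We now drop the stability assumption. The argument is unchanged if the particles
move before being thinned, so we include this possibility.

\begin{definition}
  Let $m$ be finite, and let $C_1,\dots,C_n$ be a measurable partition of $E$
  with $\theta_i=m(C_i)>0$. For $\kappa\ge1$, a Markov kernel
  $S(x,\mathrm dy)=p(x,y)\,m(\mathrm dy)$ is $\kappa$-regular if
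  \begin{equation*}
    p(x,y)\le\kappa\,\frac{S(x,C_i)}{\theta_i}\qquad\text{for all }i,\ x\in E,\ y\in C_i .
  \end{equation*}
\end{definition}

If each cell is a single atom, every kernel is $1$-regular, including the
identity.

\begin{theorem}\label{thm:trunc}
  Let $S$ be $\kappa$-regular and let $X$ be any finite point process. Move its
  points independently according to $S$, and let $Y$ be the noisy version of the
  result. Then $Y$ has a density $g$ with respect to $\pi$. If $\gamma>1$ and
  \begin{equation}\label{eq:R}
    R\ge e^2,\qquad \sum_ie^{-R\theta_i}\le\gamma^{-2},
  \end{equation}
  then
  \begin{equation*}
    \gamma\,\pi(g>\gamma)\le20\sqrt{\frac{\log(\kappa R/\tau)}{\tau\log\gamma}} .
  \end{equation*}
\end{theorem}

\begin{proof}
  Let $L=\log(\kappa R/\tau)\ge2$. The bound is trivial for $\gamma<4$, so
  assume $\gamma\ge4$.

  Start from a fixed configuration $\mathbf x=\sum_{j\le J}\delta_{x_j}$. A
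  Poisson process of intensity $\tau m$ has density $e^{\rho m(E)}\tau^{\eta(E)}$.
  Add the particles one at a time and use the Mecke formula. The density of $Y$
  at $\eta=\sum_{l\le q}\delta_{y_l}$ is then
  \begin{equation*}
    g_{\mathbf x}(\eta)=e^{\rho m(E)}\sum_{\sigma}\tau^{J+q-2|\sigma|}\prod_{(j,l)\in\sigma}\rho\,p(x_j,y_l),
  \end{equation*}
  where $\sigma$ runs over the partial matchings between $\{1,\dots,J\}$ and
  $\{1,\dots,q\}$. A new point $y$ is either unmatched or matched to some $j$.
  Removing it from the matching shows that
  \begin{equation}\label{eq:papangelou}
    g_{\mathbf x}(\eta+\delta_y)\le\Bigl(\tau+\frac\rho\tau\sum_jp(x_j,y)\Bigr)g_{\mathbf x}(\eta).
  \end{equation}

  Let $b_i(\mathbf x)=\rho\sum_jS(x_j,C_i)$ be the mean number of survivors in
  $C_i$. Call $\mathbf x$ good if $b_i(\mathbf x)\le4R\theta_i$ for all $i$, and
  bad otherwise. We have $g=g_1+g_2$, with
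  \begin{equation*}
    g_1=\E[g_X\car_{\{X\text{ good}\}}],\qquad g_2=\E[g_X\car_{\{X\text{ bad}\}}].
  \end{equation*}

  For a good $\mathbf x$, the factor in \eqref{eq:papangelou} is at most
  $M=5\kappa R/\tau$. If $g_1\ne0$, the conditional density of $Y$ given that
  $X$ is good is therefore $M$-stable, and it dominates $g_1$. We apply
  Theorem~\ref{thm:main} to it at level $\gamma/2$. Since $1+\log M\le2.5\,L$
  and $\log(\gamma/2)\ge\frac12\log\gamma$, we get
  \begin{equation}\label{eq:g1}
    \gamma\,\pi(g_1>\gamma/2)\le8\sqrt{\frac{5L}{\tau\log\gamma}}\le18\sqrt{\frac{L}{\tau\log\gamma}} .
  \end{equation}

  Let $G=\{\eta:\eta(C_i)\le R\theta_i\text{ for all }i\}$. The Chernoff bound
  for Poisson variables and \eqref{eq:R} give
  \begin{equation*}
    \pi(G^c)\le\sum_ie^{-\theta_i(R\log R-R+1)}\le\sum_ie^{-R\theta_i}\le\gamma^{-2}.
  \end{equation*}
  If $\mathbf x$ is bad, choose $i$ with $b_i(\mathbf x)>4R\theta_i$. The number
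  $U$ of survivors in $C_i$ is a sum of independent Bernoulli variables, and
  $Y(C_i)\ge U$. Hence
  \begin{equation*}
    \int_Gg_{\mathbf x}\dif\pi\le e^{R\theta_i}\,\E[e^{-U}]
    \le e^{R\theta_i-(1-1/e)b_i(\mathbf x)}\le e^{-R\theta_i}\le\gamma^{-2}.
  \end{equation*}
  It follows that
  \begin{equation*}
    \gamma\,\pi(g_2>\gamma/2)\le\gamma\,\pi(G^c)+2\int_Gg_2\dif\pi\le\frac2\gamma\le2\sqrt{\frac L{\tau\log\gamma}} .
  \end{equation*}
  Adding this to \eqref{eq:g1} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:atomic}
  Let $m$ be purely atomic, with finitely or countably many masses $\theta_i$.
  Under \eqref{eq:R}, every probability density $f$ satisfies
  \begin{equation*}
    \gamma\,\pi(P_tf>\gamma)\le20\sqrt{\frac{\log(R/\tau)}{\tau\log\gamma}} .
  \end{equation*}
\end{corollary}

\begin{proof}
  For finitely many atoms, take them as cells and let $S$ be the identity. The
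  general case follows from Remark~\ref{rem:finite}, applied along finite sets
  of atoms, since \eqref{eq:R} passes to subfamilies.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:trunc} covers networks of infinite-server queues in which
  customers arrive at rate $m$, leave at rate $1$, and move in the meantime by
  any Markov chain that preserves $m$. The bound does not depend on the chain.
  With a single cell, it also covers Brownian particles on a flat torus, with
  killing and immigration. Here $\kappa$ is the maximum of the normalized heat
  kernel at time $t$, and the gain is $O(\sqrt{\log\log\gamma/\log\gamma})$.
  Theorem~\ref{thm:criterion} will show that without the motion the gain does
  not tend to zero.
\end{remark}

\section{Lower bounds}\label{sec:lower}

In this section, $g=P_tf$ and $Q=g\pi$. Suppose that $\beta\le g\le a\beta$ on
an event $F$. Then $\beta\pi(F)\ge Q(F)/a$, and letting $\gamma'\uparrow\beta$
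in \eqref{eq:Psi} gives
\begin{equation}\label{eq:level}
  \Psi_m(t,\gamma)\ge Q(F)/a\qquad\text{for }1<\gamma<\beta .
\end{equation}
We shall also use the following fact. For $z\ge1$, the noise turns a Poisson
process of intensity $\rho^{-1}(z-\tau)m$, on a set of finite measure, into one
of intensity $zm$.

\begin{lemma}\label{lem:one}
  Let $C\subset E$ with $m(C)=\theta\in(0,\infty)$.
  \begin{enumerate}
    \item If $k\ge\theta$ is an integer and $1<\gamma<(k/\theta)^ke^{\theta-k}$,
          then $\Psi_m(t,\gamma)\ge1/(e\sqrt k)$.
    \item There is $c_\theta>0$ such that, for all $t>0$ and $\gamma\ge e^e$,
          \begin{equation*}
            \Psi_m(t,\gamma)\ge c_\theta\min\Bigl\{1,\sqrt{\frac{\log\log\gamma}{\tau\log\gamma}}\Bigr\}.
          \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  By the fact just stated, $g(\eta)=(k/\theta)^{\eta(C)}e^{\theta-k}$ is of the
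  form $P_tf$. Under $Q$, the variable $\eta(C)$ is Poisson with mean $k$. So
  $Q(\eta(C)=k)=e^{-k}k^k/k!\ge1/(e\sqrt k)$, and \eqref{eq:level} gives the
  first claim.

  For the second, write $u=\log\gamma$. As $\Psi_m$ is non-increasing in
  $\gamma$, it suffices to treat $u\ge u_0(\theta)$ and then decrease
  $c_\theta$. Let $k=\lceil2u/\log u\rceil$. For $u$ large, we have
  $k\ge\max(10,\theta)$ and
  \begin{equation}\label{eq:factorial}
    \frac{y!}{\theta^y}\ge\Bigl(\frac{y}{e\theta}\Bigr)^y\ge e^{3u/2}\qquad\text{for all integers }y\ge k .
  \end{equation}
  If $\tau\ge1/2$, the first claim applies with this $k$ and gives the result.

  If $\tau<1/2$, let $f$ be proportional to $\car_{\{\eta(C)=4k\}}$. Then $g$
  depends only on $\eta(C)$. Under $Q$, this variable has mean at least $2k$ and
  variance at most $\tau(4k+\theta)\le5\tau k$. With probability at least $3/4$,
  it lies within $2\sqrt{5\tau k}\le k$ of its mean. Hence there is an integer
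  $y\ge k$ with
  \begin{equation*}
    q:=Q(\eta(C)=y)\ge\frac{3}{4(1+4\sqrt{5\tau k})} .
  \end{equation*}
  On $\{\eta(C)=y\}$, the density $g$ is constant. By \eqref{eq:factorial}, it
  is at least $qe^{3u/2}$, which exceeds $\gamma$ for large $u$. So
  \eqref{eq:level} gives $\Psi_m(t,\gamma)\ge q$.
\end{proof}

\begin{remark}
  Let $m$ be diffuse and infinite, and let $M\ge2$. Take $\theta=k/M$ in the
  first construction. The density $g$ is $M$-stable, and the logarithm of its
  level is $k(\log M-1+1/M)$, which is of order $k(1+\log M)$. So, at fixed $t$,
  the joint dependence on $M$ and $\gamma$ in Theorem~\ref{thm:main} cannot be
  improved.
\end{remark}

The next construction uses many atoms. Among them, some queues are very long by
chance. We modify the law near the largest length that occurs, so that a single
additional customer carries a large amount of information.

\begin{lemma}\label{lem:many}
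  Let $k\ge200$ and $z\ge k^4$ be real numbers. Assume that $m$ has a family of
  atoms whose masses satisfy $z\theta_i\ge1$ and $\sum_ie^{-z^2\theta_i}>k$.
  Then, for every $t>0$,
  \begin{equation*}
    \Psi_m(t,z^{k/20})\ge\frac1{340\sqrt k} .
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\eta_i$ be the occupation number of atom $i$, and let $\pi_i$ be the
  Poisson law of mean $\theta_i$. Set
  \begin{equation*}
    K_i=\lceil4z\theta_i\rceil\le5z\theta_i,\qquad w_i=\sqrt z\,\pi_i(K_i).
  \end{equation*}
  Markov's inequality gives $w_i\le\sqrt z\,\theta_i/K_i\le1$. Also,
  \begin{equation*}
    w_i\ge e^{-\theta_i}(\theta_i/K_i)^{K_i}\ge e^{-\theta_i(1+5z\log(5z))}\ge e^{-z^2\theta_i}.
  \end{equation*}
  We can thus keep a finite subfamily such that $k\le\sum_iw_i\le2k$. Define
  \begin{equation*}
    g(\eta)=\prod_i\frac{1+z^{\eta_i-K_i+1/2}}{Z_i},\qquad Z_i=1+z^{1/2-K_i}e^{(z-1)\theta_i}.
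  \end{equation*}
  We have $1\le Z_i\le1+(z^{-1/2}e^{1/4})^{K_i}\le2$. Under $Q=g\pi$, the
  $\eta_i$ are independent. The law $Q_i$ of $\eta_i$ is a mixture of the
  Poisson laws of means $\theta_i$ and $z\theta_i$. Therefore $g=P_tf$ for some
  density $f$.

  The ratios of successive Poisson weights give
  \begin{equation}\label{eq:Qi}
    Q_i(K_i)\ge\frac{w_i}2,\qquad Q_i(K_i+j)\le\frac{2w_i}{4^{j}},\qquad Q_i(K_i-j)\le\frac{2w_i(5z)^j}{\sqrt z},
  \end{equation}
  the second bound for $j\ge0$ and the third for $j\ge1$. Write
  \begin{equation*}
    \log g=\frac{\log z}2\sum_i\sigma_i+\sum_ir_i-\sum_i\log Z_i ,
  \end{equation*}
  where
  \begin{equation*}
    \sigma_i=\bigl(2(\eta_i-K_i)+1\bigr)_+\in\N,\qquad r_i=\log\bigl(1+z^{-|\eta_i-K_i+1/2|}\bigr).
  \end{equation*}
  By \eqref{eq:Qi} and $\log(1+x)\le x$,
  \begin{align*}
    \E_Q[\sigma_i^2]&\le2w_i\sum_{j\ge0}(2j+1)^24^{-j}\le13w_i ,\\
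    \E_Q[r_i^2]&\le\frac{3w_i}z+2w_i\sqrt z\sum_{j\ge1}(5/z)^j\le\frac{21w_i}{\sqrt z} .
  \end{align*}
  So $\sum_i\sigma_i$ has variance at most $26k$. Since $\sqrt z\ge k^2$, the
  sum $\sum_ir_i$ has variance at most $42/k$. Let
  $\nu=\#\{i:\eta_i\ge K_i\}$. Its mean under $Q$ is at least $k/2$, and its
  variance is at most its mean. By Chebyshev's inequality, the three conditions
  \begin{equation*}
    \Bigl|\sum_i(\sigma_i-\E_Q\sigma_i)\Bigr|\le11\sqrt k,\qquad
    \Bigl|\sum_i(r_i-\E_Qr_i)\Bigr|\le1,\qquad \nu\ge\frac k4
  \end{equation*}
  hold together with $Q$-probability at least $1-26/121-42/k-8/k\ge1/2$. The
  first condition leaves at most $23\sqrt k$ values for the integer
  $\sum_i\sigma_i$. Fixing the most likely one, we obtain an event $F$ and a
  number $\beta>0$ such that
  \begin{equation*}
    Q(F)\ge\frac1{46\sqrt k},\qquad F\subset\{\beta\le g\le e^2\beta\}\cap\{\nu\ge k/4\}.
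  \end{equation*}

  It remains to bound $\beta$ from below. Under $\pi$, the variable $\nu$ is a
  sum of independent Bernoulli variables. Its mean is at most
  $\frac43\sum_i\pi_i(K_i)\le3k/\sqrt z$. As $z^{1/4}\ge200$, the Chernoff bound
  gives
  \begin{equation*}
    \pi(F)\le\bigl(12e/\sqrt z\bigr)^{k/4}\le z^{-k/16}.
  \end{equation*}
  Since $46e^2<340$, we find
  \begin{equation*}
    \beta\ge\frac{Q(F)}{e^2\pi(F)}\ge\frac{z^{k/16}}{340\sqrt k}>z^{k/16-1}\ge z^{k/20}.
  \end{equation*}
  We conclude by \eqref{eq:level} with $a=e^2$.
\end{proof}

\section{Optimal rates}\label{sec:rates}

We can now answer the question of \cite{GLMRS} in every dimension.

\begin{theorem}[Independent queues]\label{thm:queues}
  Let $m$ consist of $n$ atoms of mass $\theta$. There are constants $c,C>0$,
  depending only on $\theta$, such that for all $n\ge1$, $t>0$ and
  $\gamma\ge e^e$,
  \begin{equation*}
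    c\,\min\Bigl\{1,\sqrt{\frac{\log\log(n\gamma)}{\log\gamma}}\Bigr\}
    \le\Psi_m(t,\gamma)\le
    C\,\min\Bigl\{1,\sqrt{\frac{\log\log(n\gamma)}{\tau\log\gamma}}\Bigr\}.
  \end{equation*}
\end{theorem}

\begin{proof}
  Write $u=\log\gamma\ge e$. The function $u\mapsto\log(u+\log n)/u$ is
  non-increasing on $[e,\infty)$. For the upper bound, it is therefore enough to
  estimate $\gamma\,\pi(P_tf>\gamma)$. This quantity is at most $1$, so we may
  assume $\tau u\ge1$. Condition \eqref{eq:R} holds with
  $R=\max\{e^2,(\log n+2u)/\theta\}$, and
  \begin{equation*}
    \log(R/\tau)\le\log(Ru)\le C_\theta\log\log(n\gamma).
  \end{equation*}
  Corollary~\ref{cor:atomic} gives the upper bound.

  For the lower bound, put $z=(\log n)^{2/5}$. Since $z^2=o(\log n)$, there is
  $n_0(\theta)$ such that, for $n\ge n_0$,
  \begin{equation*}
    z\ge\max\{200^4,1/\theta\}\qquad\text{and}\qquad ne^{-z^2\theta}>z .
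  \end{equation*}
  If $n<n_0$ or $\log n\le u^{10}$, then $\log\log(n\gamma)\le C_\theta\log u$
  and Lemma~\ref{lem:one} suffices.

  Otherwise, $z>u^4$ and $\log z\ge20$. Let $k=\max\{200,20u/\log z\}$. Then
  $k\le\max\{200,u\}$, so $k^4\le z$ and Lemma~\ref{lem:many} applies. As
  $z^{k/20}\ge\gamma$, we get
  \begin{equation*}
    \Psi_m(t,\gamma)\ge\frac1{340}\min\Bigl\{\frac1{\sqrt{200}},\sqrt{\frac{\log z}{20u}}\Bigr\}.
  \end{equation*}
  Finally, $\log\log(n\gamma)\le\log(2\log n)\le3\log z$.
\end{proof}

\begin{remark}
  At fixed $t$, the two bounds agree up to a constant for all $n$ and $\gamma$.
  By Lemma~\ref{lem:one}, the dependence on $\tau$ in the upper bound is also
  optimal when $\log n$ is at most a fixed power of $\log\gamma$. We do not
  determine the behaviour as $t\to0$ for larger $n$.
\end{remark}

\begin{theorem}[Regularization criterion]\label{thm:criterion}
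  Let $m$ be a non-zero $\sigma$-finite measure.
  \begin{enumerate}
    \item Suppose that $m$ is purely atomic and satisfies \eqref{eq:criterion}.
          Then, for all $t>0$ and $\gamma\ge e^e$,
          \begin{equation*}
            \Psi_m(t,\gamma)\asymp\min\Bigl\{1,\sqrt{\frac{\log\log\gamma}{\tau\log\gamma}}\Bigr\},
          \end{equation*}
          with constants depending only on $m$.
    \item In every other case, $\Psi_m(t,\gamma)\ge1/5000$ for all $t>0$ and
          $\gamma>1$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  In the first case, let $\Sigma=\sum_ie^{-c\theta_i}<\infty$. Only finitely
  many masses are below $1$, so $\theta_*=\inf_i\theta_i>0$. For $R\ge c$,
  \begin{equation*}
    \sum_ie^{-R\theta_i}\le\Sigma\,e^{-(R-c)\theta_*}.
  \end{equation*}
  Thus \eqref{eq:R} holds with $R=C_m\log\gamma$. The upper bound follows from
  Corollary~\ref{cor:atomic} as in the previous proof. The lower bound is
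  Lemma~\ref{lem:one}, applied to one atom.

  In the second case, suppose first that $m$ has a non-zero diffuse part or
  atoms of arbitrarily small mass. Then there are sets of arbitrarily small
  measure $\theta>0$. Since $e^{\theta-1}/\theta\to\infty$ as $\theta\to0$, the
  first part of Lemma~\ref{lem:one} with $k=1$ gives $\Psi_m(t,\gamma)\ge1/e$
  for every $\gamma>1$.

  Otherwise, $m$ is purely atomic, $\inf_i\theta_i>0$, and the series in
  \eqref{eq:criterion} diverges for every $c$. Lemma~\ref{lem:many} applies with
  $k=200$ and every large $z$. It gives
  $\Psi_m(t,z^{10})\ge1/(340\sqrt{200})>1/5000$. Since $\Psi_m$ is
  non-increasing in $\gamma$, the same bound holds at every level.
\end{proof}

\end{document}
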